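\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sfr}{\mathsf r}
\newcommand{\sfs}{\mathsf s}

\begin{document}

\title[Sobolev regularity of convolution on groupoids]{Sharp Sobolev regularity for the convolution of distributions on groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lescure, Manchon and Vassout showed that the wave front set of a convolution product on a Lie groupoid $G$ is governed by the multiplication of the symplectic groupoid $T^*G$. We prove a sharp quantitative form of their theorem. Microlocal Sobolev exponents add under this multiplication, up to a correction $\frac14\dim\mathcal O-\frac12\dim G^{(0)}$, where $\mathcal O$ is the orbit of $T^*G$ over which the multiplication takes place. The correction is optimal at every covector of every Lie groupoid, singular orbits included. We also weaken their condition for the existence of the product to an optimal condition of finite order. On a Lie group, the number of derivatives gained by convolution is exactly a quarter of the least dimension of a nonzero coadjoint orbit. The main tool is a microlocal Bernstein inequality for the norm of $C^*(G)$.
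\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two questions about distributions on a Lie groupoid $G$. How much regularity must two distributions have for their convolution product to exist? And how regular is the product, at each point of $T^*G$?

Lescure, Manchon and Vassout \cite{LMV} answered the $C^\infty$ form of these questions by means of the cotangent groupoid $\Gamma=T^*G\rightrightarrows A^*G$ of \cite{CDW}; the case of groups is in \cite{Man}. They define $u_1*u_2$ for compactly supported distributions such that
\begin{equation}\label{eq:LMVcond}
(\WF(u_1)\times\WF(u_2))\cap\ker m_\Gamma=\emptyset .
\end{equation}
Their main theorem concerns the \emph{admissible} distributions, whose wave front sets avoid $\ker r_\Gamma$ and $\ker s_\Gamma$. These form a subalgebra $\cE'_a$ of the algebra $\cE'_{r,s}$ of bi-transversal distributions, and on $\cE'_a$
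\begin{equation}\label{eq:LMV}
\WF(u_1*u_2)\subset\WF(u_1)*\WF(u_2).
\end{equation}
This calculus underlies the theory of Fourier integral operators on groupoids \cite{LV1,LV2}, and transversal distributions have been developed in \cite{vEY,AMY,KM}.

The inclusion \eqref{eq:LMV} locates singularities without measuring them. Sobolev versions of H\"ormander's operations on wave front sets are available, see \cite[Appendix B]{JS} and, most recently, \cite{PP,Tut}. They do not take the groupoid into account: for $u_j\in H^{t_j}$ with $t_j$ large, a tensor product followed by a restriction and a push-forward gives only the exponent $\min(t_1,t_2)-\frac12\dim G^{(0)}$. Sharp results are known for particular groupoids. When $G=G^{(0)}$, convolution is the pointwise product, whose microlocal Sobolev theory is classical \cite{Rauch,Bony}, \cite[Chapter 8]{HN}. On the pair groupoid one has the theory of Hilbert--Schmidt operators. On a compact semisimple group, the Peter--Weyl theorem and the growth of the dimensions of the representations show that convolution gains derivatives; this is quasirandomness in the sense of \cite{Gow}. For noncompact simple groups, the closest result we know is the mixing inequality of Boutonnet, Ioana and Salehi Golsefidy \cite[Theorem 5.1]{BISG}, which gives a gain with an unspecified exponent.

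We show that a single invariant accounts for all these cases, and for every other Lie groupoid. For $\delta\in T^*G$, let $d(\delta)$ be the dimension of the orbit of $\Gamma$ through $s_\Gamma(\delta)$, which is the rank of the Poisson structure of $A^*G$ at that point, and put
\[
\kappa(\delta)=\tfrac14\,d(\delta)-\tfrac12\dim G^{(0)} .
\]
Let $\sigma_u(\delta)$ be the supremum of the $t$ such that $u$ is microlocally $H^t$ at $\delta$. For admissible distributions we prove
\begin{equation}\label{eq:intro}
\sigma_{u_1*u_2}(\delta)\ \ge\ \kappa(\delta)+\inf_{\delta_1\delta_2=\delta,\ \delta_j\ne0}\big(\sigma_{u_1}(\delta_1)+\sigma_{u_2}(\delta_2)\big),
\end{equation}
together with its endpoint version. The inclusion \eqref{eq:LMV} is the part of \eqref{eq:intro} where the right hand side is infinite. The number $\kappa(\delta)$ cannot be increased, whatever $G$ and $\delta$ are.

Admissibility is in fact not needed. Our main result, Theorem \ref{thm:main}, defines $u_1*u_2$ as soon as the Sobolev exponents of the factors have a nonnegative sum at each nonzero point of $\ker m_\Gamma$, where \eqref{eq:LMVcond} asks one factor to be microlocally smooth. It extends \eqref{eq:intro} to all such pairs, with further terms coming from the zero section. Theorem \ref{thm:sharp} shows that the threshold for existence and each of the terms are optimal. Here are two global consequences. On a Lie group whose nonzero coadjoint orbits have least dimension $d_G$,
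\[
H^{t_1}_c*H^{t_2}_c\subset H^t_c\iff t\le t_1+t_2+d_G/4 .
\]
On a groupoid with $\dim G^{(0)}>0$, the critical exponent for $H^t_c(G)$ to be stable under convolution is half the largest codimension of an orbit.

Section \ref{sec:2} gathers the tools that do not involve groupoids, among them a variant of the Cotlar--Stein lemma. In Section \ref{sec:3} we use wave packets, in the spirit of \cite{CF}, to bound the $C^*$-norm of a function of frequency $\lambda$ by $\lambda^{-\kappa}$ times its $L^2$ norm. This is the main step. The convolution theorem is deduced in Section \ref{sec:4} by the dyadic summation familiar from \cite{Bony}, and its optimality is proved in Section \ref{sec:5}. The Appendix recalls the cotangent groupoid and expresses $\kappa$ through the orbits and isotropy groups of $G$.

\section{Sobolev regularity, wave packets, almost orthogonality}\label{sec:2}

\subsection{Microlocal Sobolev regularity}
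Manifolds are Hausdorff and second countable. Let $X$ have dimension $n\ge1$, and let $u\in\cE'(X)$ and $\delta\in T^*X\setminus0$. We write $u\in H^t_\delta$ if $u=u'+u''$ with $u'\in H^t_c$ and $\delta\notin\WF(u'')$, and we set
\[
\sigma_u(\delta)=\sup\{t\ ;\ u\in H^t_\delta\}\in(-\infty,+\infty].
\]
The following facts are standard, see \cite[Section 18.1]{H3} and \cite[Section 8.2]{HN}. The set $\WF(u)$ is the closure of $\{\sigma_u<\infty\}$. Call \emph{cell} a subset $K\times V$ of $T^*X$, where $K$ is a compact subset of a chart and $V\subset\RR^n$ is a closed cone. For $\chi$ smooth and supported in $K$, put
\[
p_{\chi,V,t}(v)=\|\langle\zeta\rangle^t\,\widehat{\chi v}(\zeta)\|_{L^2(V)} .
\]
If $p_{\chi,V,t}(u)<\infty$, then $u\in H^t_\delta$ on $\{\chi\neq0\}\times\operatorname{int}V$. If $u\in H^t_\delta$ at every nonzero point of $K\times V$, then one decomposition $u=u'+u''$ works for the whole cell, and $p_{\chi,V,t}(u)<\infty$. In the latter situation we say that $p_{\chi,V,t}$ is \emph{adapted} to $u$. Finite positive combinations of such semi-norms are called adapted too.

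\begin{defn}
A \emph{regularization} of $u$ is a sequence $u^l\in C^\infty_c(X)$, supported in a fixed compact set, such that $p(u-u^l)\to0$ for every semi-norm $p$ adapted to $u$.
\end{defn}

A regularization converges to $u$ in $\cE'$ and in H\"ormander's space $\cD'_{\WF(u)}$. Let $J_l$ be the operators built from the usual mollifiers and a finite partition of unity, subordinate to charts, near a given compact set. Then $(J_lu)$ is a regularization of any $u$ supported in this set. Indeed $J_lu'\to u'$ in $H^t$, and $J_lu''\to u''$ in $\cD'_{\WF(u'')}$ by the proof of \cite[Theorem 8.2.3]{H1}.

\subsection{Wave packets}
We use the tight frame of \cite{DGM}. Fix a real function $g\in C^\infty_c((-1,1)^n)$ with $\sum_{j\in\ZZ^n}g(z-j)^2=1$. For $\lambda\ge1$, $h=\lambda^{-1/2}$ and $\delta=(y,\xi)\in h\ZZ^{2n}$, let
\[
\phi_\delta(z)=(2\pi h)^{-n/2}\,g\big((z-y)/h\big)\,e^{i\lambda\xi\cdot z}.
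\]
Expanding each $g((z-y)/h)v(z)$ in a Fourier series of period $2\pi h$, one gets $v=\sum(v,\phi_\delta)\phi_\delta$ and $\sum|(v,\phi_\delta)|^2=\|v\|_2^2$ for $v\in L^2(\RR^n)$.

\begin{lem}\label{lem:packets}
Let $\chi\in C^\infty_c(\RR^n)$, let $Q\subset\RR^n$ be compact and let $B$ be a bounded neighborhood of $\supp\chi\times Q$. For $\lambda$ large and $f\in L^2$ with $\supp\hat f\subset\lambda Q$, we have
\[
\chi f=\sum_{\delta\in B\cap h\ZZ^{2n}}c_\delta\phi_\delta+f',
\]
where $\|c\|_{\ell^2}\le C\|f\|_2$ and $\|f'\|_\infty\le C_N\lambda^{-N}\|f\|_2$ for all $N$.
\end{lem}

\begin{proof}
Take $c_\delta=(\chi f,\phi_\delta)$. It vanishes unless $y$ is within $\sqrt n\,h$ of $\supp\chi$. If this is so, $\delta\notin B$ and $\lambda$ is large, then $\xi$ lies outside a fixed neighborhood of $Q$. Hence $h|\zeta-\lambda\xi|\ge c\lambda^{1/2}\langle\xi\rangle$ for $\zeta\in\lambda Q$. The Fourier transform of $\bar\chi\phi_\delta$ is $O(\langle h(\zeta-\lambda\xi)\rangle^{-N})$ for all $N$. By Parseval's formula, $|c_\delta|\le C_N\lambda^{-N}\langle\xi\rangle^{-N}\|f\|_2$ for all $N$, and it remains to sum over these $\delta$.
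\end{proof}

\subsection{Almost orthogonality}
The next lemma treats elements of a $C^*$-algebra as approximate arrows of a groupoid, with target $\sfr$ and source $\sfs$. The first half of its proof is the argument of Cotlar and Stein \cite[Chapter VII]{St}. For $0\le d\le n$, we let $\pi$ be the projection on the first $d$ coordinates, in $\ZZ^n$ or in $\RR^n$.

\begin{lem}\label{lem:CS}
Let $(e_\delta)_{\delta\in F}$ be a finite family in a $C^*$-algebra. Let $\sfr,\sfs:F\to\ZZ^n$ and $0\le w\in\ell^1(\ZZ^n)$ satisfy
\[
\|e_\delta^*e_{\delta'}\|\le w(\sfr\delta-\sfr\delta')^2,\qquad\|e_\delta e_{\delta'}^*\|\le w(\sfs\delta-\sfs\delta')^2 .
\]
Assume that the fibers of the maps $(\sfr,\pi\sfs)$ and $(\pi\sfr,\sfs)$ have at most $L$ elements. Then
\[
\Big\|\sum c_\delta e_\delta\Big\|\le\|w\|_{\ell^1}L^{1/2}\|c\|_{\ell^2}.
\]
\end{lem}

\begin{proof}
Put $E=\sum c_\delta e_\delta$, and define matrices indexed by $\ZZ^n$ by
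\[
A_{ij}=\sum_{\sfr\delta=i,\ \sfs\delta=j}|c_\delta|,\qquad W_{ij}=w(i-j).
\]
We have $\|e_\delta\|\le w(0)$. Group the factors of $e_{\delta_1}^*e_{\delta_2}\cdots e^*_{\delta_{2N-1}}e_{\delta_{2N}}$ in consecutive pairs, starting either from the first or from the second factor. The geometric mean of the two resulting bounds on its norm is
\[
w(0)\,w(\sfr\delta_1-\sfr\delta_2)\,w(\sfs\delta_2-\sfs\delta_3)\cdots w(\sfr\delta_{2N-1}-\sfr\delta_{2N}).
\]
So $\|E\|^{2N}=\|(E^*E)^N\|$ is at most $w(0)$ times the sum of the entries of ${}^t\!AWAW\,{}^t\!A\cdots WA$, a product in which $W$ occurs $2N-1$ times. This matrix is supported in $\sfs(F)\times\sfs(F)$, whence
\[
\|E\|^{2N}\le w(0)\,|F|\,\|A\|^{2N}\|w\|_{\ell^1}^{2N-1}.
\]
Letting $N\to\infty$, we get $\|E\|\le\|w\|_{\ell^1}\|A\|$.

For $a,b\in\ZZ^d$, let $A^{ab}$ be the block of $A$ where $\pi i=a$ and $\pi j=b$. Let $c^{ab}$ be the restriction of $c$ to $\{\pi\sfr=a,\ \pi\sfs=b\}$. A row or a column of $A^{ab}$ involves at most $L$ elements of $F$, so its sum is at most $L^{1/2}\|c^{ab}\|_{\ell^2}$. Schur's test gives $\|A^{ab}\|\le L^{1/2}\|c^{ab}\|_{\ell^2}$, and then $\|A\|^2\le\sum_{a,b}\|A^{ab}\|^2\le L\|c\|^2_{\ell^2}$.
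\end{proof}

\section{A Bernstein inequality on groupoids}\label{sec:3}

Let $G$ be a Lie groupoid, and set $n=\dim G\ge1$, $q=\dim G^{(0)}$ and $k=n-q$. The unit space is assumed compact in \cite{LMV}; we need this only where we quote that paper.

A positive density on the Lie algebroid trivializes the half-density bundle $\Omega^{1/2}$ of \cite{LMV}, so we may work with scalar distributions. It gives left invariant measures $\mu^x$ on the fibers $G^x=r^{-1}(x)$, and their images $\mu_x$ on $G_x=s^{-1}(x)$ under inversion. Then
\[
f_1*f_2(\gamma)=\int f_1(\gamma\eta)f_2(\eta^{-1})\,d\mu^{s(\gamma)}(\eta),\qquad f^\star(\gamma)=\overline{f(\gamma^{-1})} .
\]
The norm $\|f\|_I=\sup_x\max(\int|f|\,d\mu^x,\int|f|\,d\mu_x)$ is submultiplicative. The norm $\|f\|_{C^*}$ is the supremum of the norms of $f$ in the $*$-representations dominated by $\|\cdot\|_I$, see \cite{Ren}.

Fix a positive density $dx$ on $G^{(0)}$, put $d\gamma=d\mu^xdx$, and define
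\[
T(f_1,f_2,f_3)=\int_G(f_1*f_2)\,\overline{f_3}\,d\gamma=\int_{G^{(2)}}f_1(\gamma_1)f_2(\gamma_2)\overline{f_3(\gamma_1\gamma_2)} .
\]
The last integral is taken against a smooth positive density on $G^{(2)}$.

\begin{lem}\label{lem:three}
If $f_1,f_2,f_3\in C^\infty_c(G)$ are supported in a compact set $K$, then for each $i\in\{1,2,3\}$
\[
|T(f_1,f_2,f_3)|\le C_K\|f_i\|_{C^*}\prod_{j\ne i}\|f_j\|_2 .
\]
\end{lem}

\begin{proof}
Left convolution is a $*$-representation on $L^2(d\mu_xdx)$ dominated by $\|\cdot\|_I$. Conjugating by $\star$, we see that right convolution by $f$ has norm at most $\|f\|_{C^*}$ on $L^2(d\mu^xdx)$. The two measures are comparable on compact sets. This settles $i=1,2$. For $i=3$, use $T(f_1,f_2,f_3)=\int f_1\,\overline{f_3*f_2^\star}\,d\gamma$.
\end{proof}

Recall that $\kappa(\delta)=d(\delta)/4-q/2$. By Proposition \ref{prop:kappa}, this function is lower semicontinuous and homogeneous of degree $0$, and it takes the same value at $\delta_1$, $\delta_2$ and $\delta_1\delta_2$.

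\begin{thm}\label{thm:bernstein}
Let $\chi\in C^\infty_c(G)$ be supported in a chart, let $Q\subset\RR^n$ be compact, and assume that $\kappa\ge\kappa_0$ on $\supp\chi\times Q$. Then
\[
\|\chi f\|_{C^*}\le C\lambda^{-\kappa_0}\|f\|_2
\]
for all $\lambda\ge1$ and all $f\in L^2(\RR^n)$ with $\supp\hat f\subset\lambda Q$.
\end{thm}

\begin{proof}
For bounded $\lambda$ it is enough to note that $\|\chi f\|_I\le C\|f\|_\infty\le C\lambda^{n/2}\|f\|_2$. We therefore take $\lambda$ large. Splitting $\chi$ and $\hat f$ into finitely many pieces, we may assume that $\supp\chi\times Q$ lies in a small ball $B$ centered at a point $\delta_0$ with $\kappa(\delta_0)\ge\kappa_0$. Put $d=d(\delta_0)$, $F=B\cap h\ZZ^{2n}$ and $e_\delta=h^{n/2-k}\phi_\delta$. We shall prove that
\begin{equation}\label{eq:sum}
\Big\|\sum_{\delta\in F}c_\delta e_\delta\Big\|_{C^*}\le Ch^{(d-n)/2}\|c\|_{\ell^2}.
\end{equation}
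Since $h^{k-n/2}h^{(d-n)/2}=h^{d/2-q}=\lambda^{-\kappa(\delta_0)}$, the theorem then follows from Lemma \ref{lem:packets}, whose remainder $f'$ is supported in a fixed compact set.

\emph{Counting.} At $\delta_0$, the restriction of $dr_\Gamma$ to $\ker ds_\Gamma$ and that of $ds_\Gamma$ to $\ker dr_\Gamma$ have rank $d$. Let $R,S$ be the expressions of $r_\Gamma,s_\Gamma$ in charts of the $n$-dimensional manifold $A^*G$. After linear changes of these charts, $(R,\pi S)$ and $(\pi R,S)$ are submersions into $\RR^{n+d}$ at $\delta_0$. We take $B$ so small that this remains true near $\overline B$. Under either map, the preimage near $\overline B$ of a ball of radius $O(h)$ has volume $O(h^{n+d})$, so it contains $O(h^{d-n})$ disjoint cubes of side $h$. Thus the integer parts $\sfr=\lfloor R/h\rfloor$ and $\sfs=\lfloor S/h\rfloor$ satisfy the fiber condition of Lemma \ref{lem:CS} with $L=Ch^{d-n}$.

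\emph{Almost orthogonality.} Call \emph{packet at} $\delta=(y,\xi)\in F$ any function
\[
h^{-k}a\big((z-y)/h\big)e^{i\lambda\xi\cdot z},\qquad\supp a\subset\supp g,
\]
where $a$ is bounded in $C^\infty$ uniformly in $\lambda$ and $\delta$. The $e_\delta$ are packets. Packets are bounded for $\|\cdot\|_I$, because a ball of radius $O(h)$ meets each fiber of $r$ or $s$ in a set of measure $O(h^k)$.

Let $X$ be a real left invariant vector field, tangent to the fibers of $r$. Let $D=-i(X+\frac12\operatorname{div}X)$, the divergence being relative to the $\mu^x$. This operator is symmetric on each $G^x$ and commutes with left translations. Since $f_1*f_2^\star(\gamma)=\int f_1(\gamma\eta)\overline{f_2(\eta)}\,d\mu^{s(\gamma)}(\eta)$, we have $(Df_1)*f_2^\star=f_1*(Df_2)^\star$. Put $b_\delta=\xi\cdot X(y)$ and $P_\delta=h(D-\lambda b_\delta)$. Then
\begin{equation}\label{eq:comm}
h^{-1}(b_{\delta'}-b_\delta)\,f_1*f_2^\star=(P_\delta f_1)*f_2^\star-f_1*(P_{\delta'}f_2)^\star .
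\end{equation}
The operator $P_\delta$ sends packets at $\delta$ to packets at $\delta$. Indeed it replaces $a(v)$ by
\[
-iX(y+hv)\cdot\nabla a(v)+\Big(\xi\cdot\frac{X(y+hv)-X(y)}h-\frac{ih}2\operatorname{div}X(y+hv)\Big)a(v).
\]
Applying \eqref{eq:comm} $N$ times, we obtain
\[
|h^{-1}(b_\delta-b_{\delta'})|^N\,\|e_\delta*e_{\delta'}^\star\|_I\le C_N .
\]
Moreover $e_\delta*e_{\delta'}^\star=0$ unless $|s(y)-s(y')|\le Ch$. When $X$ runs through the fields given by a local frame of the algebroid, the point $s(y)$ and the numbers $b_\delta$ are coordinates of $s_\Gamma(\delta)$, by \eqref{eq:sr}. Therefore
\[
\|e_\delta*e_{\delta'}^\star\|_I\le C_N\langle\sfs\delta-\sfs\delta'\rangle^{-N}.
\]
Right invariant fields and the formula $f_1^\star*f_2(\gamma)=\int\overline{f_1(\eta)}f_2(\eta\gamma)\,d\mu_{r(\gamma)}(\eta)$ give in the same way
\[
\|e_\delta^\star*e_{\delta'}\|_I\le C_N\langle\sfr\delta-\sfr\delta'\rangle^{-N}.
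\]
Lemma \ref{lem:CS}, with $w(j)=C\langle j\rangle^{-n-1}$, now yields \eqref{eq:sum}.
\end{proof}

\section{Convolution on groupoids and Sobolev wave front sets}\label{sec:4}

Let $\Lambda=\{(\delta_1,\delta_2,\delta_1\delta_2)\}$ be the graph of $m_\Gamma$. For a triple $\omega=(\omega_1,\omega_2,\omega_3)$ of nonzero covectors, set
\begin{align*}
\Sigma(\omega)&=\{\rho\in[0,\infty)^3\setminus0\ ;\ (\rho_1\omega_1,\rho_2\omega_2,\rho_3\omega_3)\in\Lambda\},\\
I(\omega)&=\{i\ ;\ \rho_i=0\text{ for some }\rho\in\Sigma(\omega)\}.
\end{align*}
Thus $I(\omega)$ tells which of the three frequencies can be much smaller than the other two.

\begin{defn}\label{def:suitable}
A triple $(t_1,t_2,t_3)\in\RR^3$ with sum $\bar t$ is \emph{suitable} for $\omega$ if:
\begin{itemize}
\item[(i)] $\bar t+\kappa(\omega_3)\ge0$ in case $\Sigma(\omega)$ meets $(0,\infty)^3$;
\item[(ii)] for each $i\in I(\omega)$, the numbers $\bar t+\kappa(\omega_i)$ and $\bar t-t_i$ are nonnegative and not both zero.
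\end{itemize}
\end{defn}

Each of these conditions persists when the $t_j$ increase.

\begin{prop}\label{prop:tri}
Let $(t_1,t_2,t_3)$ be suitable for $\omega$, and fix charts at the three base points. There are cells $K_j\times V_j$, which are neighborhoods of the $\omega_j$, such that for all smooth $\chi_j$ supported in $K_j$
\[
|T(\chi_1f_1,\chi_2f_2,\chi_3f_3)|\le C\prod_j\|f_j\|_{H^{t_j}(\RR^n)}
\]
whenever $\hat f_j$ is rapidly decreasing and supported in $V_j$. The constant does not depend on the $f_j$.
\end{prop}

\begin{proof}
Write $\kappa_j=\kappa(\omega_j)$. We take the cells so small that $\kappa\ge\kappa_j$ on $K_j\times(V_j\setminus0)$. Let $\Lambda'$ be the compact set of those points of $\Lambda\cap\prod(K_j\times V_j)$ whose covectors satisfy $\max|\xi_j|=1$. As the cells shrink, $\Lambda'$ decreases to a set of triples $(\rho_j\omega_j)_j$ with $\rho\in\Sigma(\omega)$. We may therefore assume that $\Lambda'=\emptyset$ if $\Sigma(\omega)=\emptyset$, and that $\xi_i\ne0$ on $\Lambda'$ if $i\notin I(\omega)$. By compactness and Lemma \ref{lem:graph}, there is $c\in(0,1)$ such that, at each point of $\Lambda'$, the inequality $|\xi_i|\le c$ holds for at most one index, and this index belongs to $I(\omega)$.

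Decompose $f_j=\sum f_{j,\lambda_j}$ over $\lambda_j\in\{1,2,4,\dots\}$, by restricting $\hat f_j$ to $\{|\xi|<2\}$ for $\lambda_j=1$ and to $\{\lambda_j\le|\xi|<2\lambda_j\}$ otherwise. The sequence $a_j(\lambda_j)=\lambda_j^{t_j}\|f_{j,\lambda_j}\|_2$ has $\ell^2$ norm at most $C\|f_j\|_{H^{t_j}}$. Let $T_{\lambda_1\lambda_2\lambda_3}$ be the corresponding term of $T$, and put $\lambda=\max\lambda_j$. Say that the index $i$ is \emph{low} if $\lambda_i<c\lambda/2$; then $|\xi_i|\le c\max|\xi_j|$ for all the frequencies involved. There are three kinds of terms.

\emph{Either $\Sigma(\omega)=\emptyset$, or two indices are low, or an index outside $I(\omega)$ is low.} The term is a constant times the integral of $\hat f_{1,\lambda_1}(\xi_1)\hat f_{2,\lambda_2}(\xi_2)\overline{\hat f_{3,\lambda_3}(\xi_3)}$ against
\[
\int_{G^{(2)}}e^{i(\xi_1\cdot\gamma_1+\xi_2\cdot\gamma_2-\xi_3\cdot(\gamma_1\gamma_2))}\chi_1(\gamma_1)\chi_2(\gamma_2)\overline{\chi_3(\gamma_1\gamma_2)} .
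\]
By \eqref{eq:mult}, the critical points of the phase are the points of $\Lambda$. By the choice of $c$, the triple $(\xi_1,\xi_2,\xi_3)$ stays in a fixed closed cone on which there is no critical point in the support. Integration by parts \cite[Theorem 7.7.1]{H1} gives $|T_{\lambda_1\lambda_2\lambda_3}|\le C_N\lambda^{-N}a_1a_2a_3$ for all $N$. These terms are summable.

\emph{No index is low, and $\Sigma(\omega)\neq\emptyset$.} By suitability there is $i$ with $\bar t+\kappa_i\ge0$. Lemma \ref{lem:three} and Theorem \ref{thm:bernstein} give
\[
|T_{\lambda_1\lambda_2\lambda_3}|\le C\lambda^{-\bar t-\kappa_i}a_1a_2a_3\le Ca_1a_2a_3 .
\]
The three frequencies are comparable, so the Cauchy--Schwarz inequality bounds the sum.

\emph{Exactly one index $i$ is low, and $i\in I(\omega)$.} The other two frequencies are comparable to $\lambda$. Putting the $C^*$-norm on the $i$-th factor, we get
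\[
|T_{\lambda_1\lambda_2\lambda_3}|\le C\,(\lambda_i/\lambda)^{\bar t-t_i}\,\lambda_i^{-(\bar t+\kappa_i)}\,a_1a_2a_3 .
\]
By (ii), the sum of the coefficients over dyadic $\lambda_i\le\lambda$ is bounded independently of $\lambda$. We bound $a_i$ by its supremum and apply the Cauchy--Schwarz inequality to the two other sequences.
\end{proof}

The general result is best stated with a shifted exponent, defined on all of $T^*G$ by
\[
\nu_u(\delta)=\sigma_u(\delta)+\kappa(\delta)\quad(\delta\ne0),\qquad
\nu_u(0_\gamma)=\min\Big(0,\inf_{T^*_\gamma G\setminus0}\nu_u\Big).
\]
Given $u_1,u_2$, we also put, with $\inf\emptyset=+\infty$,
\[
\tau(\gamma)=\inf\{\sigma_{u_1}(\delta_1)+\sigma_{u_2}(\delta_2)\ ;\ \delta_1\delta_2=0_\gamma,\ \delta_j\ne0\}.
\]

\begin{thm}\label{thm:main}
Let $u_1,u_2\in\cE'(G)$. Assume that
\begin{equation}\label{eq:C}
\forall(\delta_1,\delta_2)\in\ker m_\Gamma\setminus0,\quad\exists t\in\RR,\quad u_1\in H^t_{\delta_1}\text{ and }u_2\in H^{-t}_{\delta_2}.
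\end{equation}
\begin{enumerate}
\item For any regularizations, $u_1^l*u_2^{l'}$ converges in $\cE'(G)$ as $l,l'\to\infty$, and the limit $u_1*u_2$ does not depend on them. It agrees with the product of \cite{LMV} when \eqref{eq:LMVcond} holds, when $u_1$ is $s$-transversal, and when $u_2$ is $r$-transversal.
\item For every $\delta\in T^*_\gamma G\setminus0$,
\begin{equation}\label{eq:main}
\nu_{u_1*u_2}(\delta)\ge\min\Big(\inf_{\delta_1\delta_2=\delta}\big(\nu_{u_1}(\delta_1)+\nu_{u_2}(\delta_2)\big),\ \tau(\gamma)+2\kappa(\delta)\Big).
\end{equation}
\item More precisely, $u_1*u_2\in H^t_\delta$ provided that, for all nonzero $\omega_1,\omega_2$, there are $t_1,t_2$ such that $u_j\in H^{t_j}_{\omega_j}$ and $(t_1,t_2,-t)$ is suitable for $(\omega_1,\omega_2,\delta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K$ be a compact set containing the supports of the regularizations, and let $(\delta,t)$ satisfy the hypothesis of (3). We claim that, in any given chart, there is a cell $K_3\times V_3$, neighborhood of $\delta$, such that for every $\chi$ supported in $K_3$
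\begin{equation}\label{eq:apriori}
p_{\chi,V_3,t}(v_1*v_2)\le p_1(v_1)\,p_2(v_2),\qquad v_j\in C^\infty,\ \supp v_j\subset K,
\end{equation}
with semi-norms $p_j$ adapted to $u_j$.

Write $1=\sum\theta_a^2$ on $K$, with finitely many real functions $\theta_a\in C^\infty_c$ supported in charts. It suffices to estimate each $(\theta_a^2v_1)*(\theta_b^2v_2)$. For each pair $(\omega_1,\omega_2)$ of unit covectors over $\supp\theta_a\times\supp\theta_b$, the hypothesis gives $t_1,t_2$, and Proposition \ref{prop:tri} gives three cells. We shrink the first two so that $u_j$ is $H^{t_j}$ on the $j$-th. Finitely many products of their interiors cover the compact set of pairs. Let $K_3\times V_3$ be the intersection of the corresponding third cells, over all $a,b$.

By Lebesgue's covering lemma, we can write $\theta_a^2=\sum\chi_i^2$ and $\theta_b^2=\sum\tilde\chi_{i'}^2$, and cut $\RR^n$ into finitely many closed cones with negligible overlaps, so that each product $(\supp\chi_i\times V)\times(\supp\tilde\chi_{i'}\times V')$ lies in one of the selected products. Now
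\[
\theta_a^2v_1=\sum_{i,V}\chi_if_{i,V},\qquad\hat f_{i,V}=1_V\,\widehat{\chi_iv_1},
\]
and $\|f_{i,V}\|_{H^{t_1}}$ is a multiple of $p_{\chi_i,V,t_1}(v_1)$. Decompose $\theta_b^2v_2$ likewise. Applying Proposition \ref{prop:tri} to each pair of terms and taking the supremum over $f_3$, we obtain \eqref{eq:apriori}. The density of $d\gamma$ in the chart is absorbed in $\chi_3$.

(1) Choose $N\geq0$ with $u_1,u_2\in H^{-N}$, and let $t=-2N-q-1$. The hypothesis of (3) then holds for every $\delta$. Indeed $\kappa\ge-q/2$, we can always take $t_j\ge-N$, and \eqref{eq:C} allows us to take $t_1+t_2\ge0$ when $3\in I(\omega)$. Cover the unit covectors over the compact set $K\cdot K$ by finitely many cells, and use a fine partition of unity. Then \eqref{eq:apriori} gives $\|v_1*v_2\|_{H^t}\le p_1(v_1)p_2(v_2)$ with adapted $p_j$. Hence $u_1^l*u_2^{l'}$ is a Cauchy double sequence in $H^t$. Interlacing two regularizations shows that the limit does not depend on them.

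Under \eqref{eq:LMVcond}, the product of \cite[Section 5]{LMV} is separately sequentially continuous on $\cE'_{\WF(u_1)}\times\cE'_{\WF(u_2)}$, so it equals $\lim_{l'}\lim_lu_1^l*u_2^{l'}$. If $u_1$ is $s$-transversal, the same holds for the product of \cite[Section 3]{LMV}, because right convolution by a test function and left convolution by $u_1$ are continuous on $\cE'$. The last case is symmetric.

(3) The Fourier transforms of $\chi(u_1^l*u_2^l)$ converge pointwise. By \eqref{eq:apriori} and Fatou's lemma, $p_{\chi,V_3,t}(u_1*u_2)<\infty$.

(2) Let $t+\kappa(\delta)$ be strictly smaller than the right hand side of \eqref{eq:main}. Let $\omega=(\omega_1,\omega_2,\delta)$, $\rho\in\Sigma(\omega)$ and $\sigma_j=\sigma_{u_j}(\omega_j)$. The invariance and the homogeneity of $\kappa$ give the following.
\begin{itemize}
\item If all the $\rho_j$ are positive, the first term of the minimum gives $\sigma_1+\sigma_2+\kappa(\delta)>t$.
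\item If $\rho_3=0$, the second term gives the same inequality, and \eqref{eq:C} provides exponents with $t_1+t_2\ge0$.
\item If $\rho_1=0$ and $\omega_1\in T^*_{\gamma_1}G$, the first term gives $\nu_{u_1}(0_{\gamma_1})+\sigma_2>t$. Hence $\sigma_2>t$ and $\sigma_1+\sigma_2+\kappa(\omega_1)>t$. The case $\rho_2=0$ is symmetric.
\end{itemize}
So each condition of Definition \ref{def:suitable} is met by some $(t_1,t_2,-t)$ with $u_j\in H^{t_j}_{\omega_j}$. The largest of these $t_1$ and the largest of these $t_2$ meet them all, and (3) applies.
\end{proof}

\begin{rmk}
Put $W_j=\WF(u_j)$. If \eqref{eq:LMVcond} holds, then so does \eqref{eq:C}, and $\tau=+\infty$. The right hand side of \eqref{eq:main} is then infinite outside $m_\Gamma((W_1\times W_2\cup W_1\times0\cup0\times W_2)\cap\Gamma^{(2)})$, which is closed in $T^*G\setminus0$. This set therefore contains $\WF(u_1*u_2)$, and we recover the general bound of \cite{LMV}. Condition \eqref{eq:C} is weaker than \eqref{eq:LMVcond}: it holds, for instance, for any two elements of $L^2_c(G)$.
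\end{rmk}

The terms coming from the zero section disappear on the space
\[
\cE'_b(G)=\{u\in\cE'(G)\ ;\ \sigma_u=+\infty\text{ on }(\ker r_\Gamma\cup\ker s_\Gamma)\setminus0\}\ \supset\ \cE'_a(G).
\]

\begin{cor}\label{cor:alg}
The space $\cE'_b(G)$ is a unital involutive subalgebra of $\cE'_{r,s}(G)$, on which \eqref{eq:intro} holds. More precisely, let $u_1,u_2\in\cE'_b(G)$, $\delta\ne0$ and $t\in\RR$. Assume that for each factorization $\delta=\delta_1\delta_2$ with $\delta_j\ne0$ there are $t_1,t_2$ such that $t_1+t_2\ge t$ and $u_j\in H^{t_j}_{\delta_j}$. Then $u_1*u_2\in H^{t+\kappa(\delta)}_\delta$.
\end{cor}

\begin{proof}
If $\delta_1\delta_2=0$, then $r_\Gamma(\delta_1)=0$, so \eqref{eq:C} holds. Let $\omega=(\omega_1,\omega_2,\delta)$. If $1\in I(\omega)$, then $r_\Gamma(\omega_2)=0$ and $t_2$ can be taken arbitrarily large. If $2$ or $3$ belongs to $I(\omega)$, then $s_\Gamma(\omega_1)=0$ or $r_\Gamma(\omega_1)=0$, and $t_1$ can be taken arbitrarily large. So condition (ii) can always be met by $(t_1,t_2,-t-\kappa(\delta))$, and (i) is our assumption. Theorem \ref{thm:main}(3) gives the last assertion, hence \eqref{eq:intro}.

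If $r_\Gamma(\delta_1\delta_2)=0$ then $r_\Gamma(\delta_1)=0$, and if $s_\Gamma(\delta_1\delta_2)=0$ then $s_\Gamma(\delta_2)=0$. By \eqref{eq:intro}, $\cE'_b$ is stable under convolution. It is stable under $\star$ because $\sigma_{u^\star}(\delta)=\sigma_u(\delta^{-1})$, and it contains the unit because $\cE'_a$ does. Finally, an element $u$ of $\cE'_b$ belongs to $H^t_c+\cE'_a$ for every $t$. For smooth $f$, the push-forwards $r_*(fu)$ and $s_*(fu)$ are thus $C^N$ for every $N$, which means that $u\in\cE'_{r,s}$.
\end{proof}

\begin{exam}
The inclusion $\cE'_a\subset\cE'_b$ can be strict. On the pair groupoid of the circle, in coordinates, take $u=\sum_{l\ge1}c_l\,\chi(x,y)(x+y/l)_+^l$. Here $\chi=1$ near the origin, and $c_l>0$ is so small that the $l$-th term has $C^{l-1}$ norm at most $2^{-l}$. The partial sums are admissible and the tails are more and more regular, so $u\in\cE'_b$. But $\WF(u)$ contains all the points $(0,0;1,1/l)$, hence their limit $(0,0;1,0)\in\ker s_\Gamma$.
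\end{exam}

\section{Optimality}\label{sec:5}

We test $T$ on functions that behave like characters on a thin neighborhood of a coadjoint stabilizer. For Lie groups, test functions of this shape occur in the quantitative orbit method of Nelson and Venkatesh \cite{NV,Nel}. Fourier transforms and Sobolev norms are taken below in fixed charts.

\begin{lem}\label{lem:test}
Let $\delta_1\delta_2=\delta_3$, where $\delta_j=(\gamma_j,\xi_j)$, and let $0<\epsilon\le1/4$. For $\lambda$ large, there are $f_1,f_2,f_3\in C^\infty_c(G)$ with $\|f_j\|_2=1$, whose supports shrink to $\gamma_j$ as $\lambda\to\infty$, and such that
\begin{enumerate}
\item $|\hat f_j(\zeta)|\le C_{N,c}(\lambda+|\zeta|)^{-N}$ if $|\zeta-\lambda\xi_j|\ge c\lambda$, for all $N$ and all $c>0$;
\item $|T(f_1,f_2,f_3)|\ge C^{-1}\lambda^{-\kappa(\delta_3)-n\epsilon}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=s(\gamma_1)$ and $H=G^x_x$, with Lie algebra $\mathfrak h$ and dimension $n_H$. Let $c_x$ be the codimension of the orbit of $x$, so that $n-n_H=2q-c_x$. Let $\ell\in\mathfrak h^*$ be the restriction of $s_\Gamma(\delta_1)$, let $H_\ell$ be its stabilizer, and write $\mathfrak h=\mathfrak h_\ell\oplus\mathfrak m$. By Proposition \ref{prop:kappa}, $\kappa(\delta_3)=\frac14\dim\mathfrak m-\frac12c_x$.

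\emph{Phases.} Near the identity of $H$, put $\psi=\ell\circ\log$ and $\beta(a,b)=\psi(a)+\psi(b)-\psi(ab)$. For $X\in\mathfrak h_\ell$ we have $\ell\circ\ad X=0$. The formula for the differential of $\exp$ then shows that $d\psi$ at $\exp X$ equals $\ell$ in both the left and the right trivializations. Varying $a$ on the left and $b$ on the right, we find that $d\beta$, and hence $\beta$, vanishes on $H_\ell\times H_\ell$ near the identity. Thus
\begin{equation}\label{eq:beta}
|\beta(a,b)|\le C\big(\operatorname{dist}(a,H_\ell)^2+\operatorname{dist}(b,H_\ell)^2\big).
\end{equation}
Transport $\psi$ by translation to the submanifolds $\gamma_1H$, $H\gamma_2$ and $\gamma_1H\gamma_2$. Apply \eqref{eq:mult} to the curves $(\gamma_1\exp tX,\gamma_2)$ and $(\gamma_1,(\exp tX)\gamma_2)$, for $X\in\mathfrak h$. It shows that the differential of the $j$-th transported function at $\gamma_j$ is the restriction of $\xi_j$. This function therefore has a real smooth extension $\varphi_j$ near $\gamma_j$ with $d\varphi_j(\gamma_j)=\xi_j$. On $G^{(2)}$, put
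\[
\Psi(\eta_1,\eta_2)=\varphi_1(\eta_1)+\varphi_2(\eta_2)-\varphi_3(\eta_1\eta_2).
\]
Then $\Psi(\gamma_1a,b\gamma_2)=\beta(a,b)$, and $d\Psi(\gamma_1,\gamma_2)=0$ by \eqref{eq:mult}.

\emph{Amplitudes.} For $A\geq1$, let
\[
S(A)=\{\exp(X+Y)\ ;\ X\in\mathfrak h_\ell,\ Y\in\mathfrak m,\ |X|\le A\lambda^{-2\epsilon},\ |Y|\le A\lambda^{-1/2-\epsilon}\}.
\]
Since $H_\ell$ is a subgroup and the multiplication is locally Lipschitz, $S(1)S(1)\subset S(A)$ for some $A$ independent of $\lambda$. Put $S_1=\gamma_1S(1)$, $S_2=S(1)\gamma_2$, $S_3=\gamma_1S(A)\gamma_2$ and $\theta=\lambda^{-1+\epsilon}$. Choose $0\le a_j\le1$, equal to $1$ within distance $\theta$ of $S_j$, supported within distance $3\theta$, and with $\partial^\alpha a_j=O(\theta^{-|\alpha|})$. Define $f_j=a_je^{i\lambda\varphi_j}/\|a_j\|_2$.

The sets $S_j$ are smooth images of boxes whose sides are at least $\theta$, and whose volumes are comparable to
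\[
v=\lambda^{-2\epsilon\dim\mathfrak h_\ell-(1/2+\epsilon)\dim\mathfrak m}.
\]
Hence $\|a_j\|_2^2\asymp v\theta^{n-n_H}$, which is a power of $\lambda$. In the region of (1), each integration by parts in $\hat f_j(\zeta)$ gains a factor $\theta^{-1}(\lambda+|\zeta|)^{-1}\le(\lambda+|\zeta|)^{-\epsilon}$. This proves (1).

\emph{Lower bound.} The function $a_1(\eta_1)a_2(\eta_2)a_3(\eta_1\eta_2)$ on $G^{(2)}$ is supported within $O(\theta)$ of $S_1\times S_2$, where $|d\Psi|=O(\lambda^{-2\epsilon})$. By \eqref{eq:beta}, on its support
\[
\lambda|\Psi|\le C\lambda(\lambda^{-1-2\epsilon}+\theta\lambda^{-2\epsilon})=O(\lambda^{-\epsilon}),
\]
so that $\operatorname{Re}e^{i\lambda\Psi}\ge1/2$. The same function equals $1$ within a distance $\theta/C$ of $S_1\times S_2$, that is, on a set of volume comparable to $v^2\theta^{2n-q-2n_H}$. Therefore
\[
C\,|T(f_1,f_2,f_3)|\ge\frac{v^2\theta^{2n-q-2n_H}}{(v\theta^{n-n_H})^{3/2}}=v^{1/2}\theta^{-c_x/2}\ge\lambda^{-\kappa(\delta_3)-n\epsilon},
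\]
where we used $n_H+c_x\le n$.
\end{proof}

For $\omega\in T^*G\setminus0$, let $H^t[\omega]$ be the space of the $u\in H^t_c(G)$ whose wave front set is contained in the half-line through $\omega$.

\begin{thm}\label{thm:sharp}
Let $\omega$ be a triple of nonzero covectors and let $t_1,t_2\in\RR$.
\begin{enumerate}
\item Let $\rho\in\Sigma(\omega)$ and let $\rho_i$ be a smallest coordinate of $\rho$. If $3\in I(\omega)$, assume that $t_1+t_2\ge0$. Then there are $u_j\in H^{t_j}[\omega_j]$ such that
\[
\sigma_{u_1*u_2}(\omega_3)\le t_1+t_2+\kappa(\omega_i).
\]
\item If $1\in I(\omega)$, there are $u_1\in C^\infty_c$ and $u_2\in H^{t_2}[\omega_2]$ with $\sigma_{u_1*u_2}(\omega_3)\le t_2$. The symmetric statement holds if $2\in I(\omega)$.
\item If $3\in I(\omega)$ and $t_1+t_2<0$, there are $u_j\in H^{t_j}[\omega_j]$ such that $J_lu_1*J_lu_2$ does not converge in $\cD'(G)$.
\end{enumerate}
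\end{thm}

\begin{proof}
Let $\gamma_j$ be the base point of $\omega_j$. Say that a sequence $g^l\in C^\infty_c$ \emph{concentrates} on $\omega_j$ if its supports shrink to $\gamma_j$ and, outside any conic neighborhood of $\omega_j$, the $\hat g^l$ decrease rapidly, uniformly in $l$. Such a sequence has two properties.
\begin{itemize}
\item[(a)] If it is bounded in $H^t$, then $\sum a_lg^l\in H^t[\omega_j]$ for all $a\in\ell^1$. Indeed the sum is locally finite away from $\gamma_j$, and its Fourier transform decreases rapidly in the other directions.
\item[(b)] If it is bounded in $H^{-t}$ and $u\in H^t_{\omega_j}$, then $\int u\,\overline{g^l}\,d\gamma$ is bounded. This follows from Parseval's formula, split between a small cone around $\omega_j$ and its complement.
\end{itemize}

(1) Put $t=t_1+t_2+\kappa(\omega_i)$. If $\rho_i>0$, let $\delta^l=(\rho_j\omega_j)_j$ for all $l$. If $\rho_i=0$, Lemma \ref{lem:graph} gives $\eta\in\Lambda$ over $(\gamma_1,\gamma_2)$ with $\eta_i=\omega_i$, and we let $\delta^l=(\rho_j\omega_j)_j+\eta/l$ for $l$ large. In both cases $\delta^l\in\Lambda$, its components are nonzero, their directions tend to those of the $\omega_j$, and $\kappa(\delta^l_3)=\kappa(\delta_i^l)=\kappa(\omega_i)$.

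Apply Lemma \ref{lem:test} to $\delta^l$ with $\epsilon=1/(4nl)$. For fixed $l$ and any real $t'$, its first assertion gives $\|f_j\|_{H^{t'}}\asymp\lambda^{t'}$. Normalize $f_1,f_2,f_3$ in $H^{t_1}$, $H^{t_2}$ and $H^{-t-1/l}$ respectively, and call the results $g_j^l$. Then $|T(g_1^l,g_2^l,g_3^l)|\ge c_l\lambda^{3/(4l)}$ with $c_l>0$. We choose $\lambda=\lambda_l$ so large that
\begin{equation}\label{eq:blow}
|T(g_1^l,g_2^l,g_3^l)|\ge l,
\end{equation}
that $g^l_j$ is supported within $1/l$ of $\gamma_j$, and that $|\hat g_j^l(\zeta)|\le\langle\zeta\rangle^{-l}$ outside the cone of aperture $1/l$ around $\delta_j^l$. Then $(g_j^l)$ concentrates on $\omega_j$, and $(g_3^l)$ is bounded in $H^{-t'}$ for every $t'>t$.

For $a\in\ell^1$, put $u_j(a)=\sum a_lg_j^l\in H^{t_j}[\omega_j]$. Every pair $(u_1(a),u_2(b))$ satisfies \eqref{eq:C}, by the assumption on $t_1+t_2$. Consider
\[
B_l(a,b)=\int(u_1(a)*u_2(b))\,\overline{g_3^l}\,d\gamma=\lim_{N\to\infty}T(J_Nu_1(a),J_Nu_2(b),g_3^l).
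\]
As a pointwise limit of bounded bilinear forms on $\ell^1\times\ell^1$, each $B_l$ is bounded, and $\|B_l\|\ge l$ by \eqref{eq:blow}. The Banach--Steinhaus theorem gives $a,b$ with $\sup_l|B_l(a,b)|=\infty$. By (b), $u_1(a)*u_2(b)\notin H^{t'}_{\omega_3}$ for every $t'>t$.

For the last two parts, let $b_j^l\ge0$ be test functions, positive at $\gamma_j$, whose supports shrink to $\gamma_j$. Any choice of three of them gives a positive value of $T$.

(2) Here $r_\Gamma(\omega_2)=0$. So there is a real function $\varphi$ on $G^{(0)}$ such that $\omega_2$ and $\omega_3$ are positive multiples of $d(\varphi\circ s)$. Take $u_1=b_1^1$. Let $g_2^l$ and $g_3^l$ be the functions $b_j^le^{i\lambda\varphi\circ s}$, normalized in $H^{t_2}$ and $H^{-t_2-1/l}$. The phases cancel in $T$, so $T(u_1,g_2^l,g_3^l)\ge c_l\lambda^{1/l}$. For large enough $\lambda=\lambda_l$, this exceeds $l$ and the two sequences concentrate on $\omega_2$ and $\omega_3$. We conclude as in (1), with linear forms on $\ell^1$.

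(3) Since $\ker m_\Gamma=N^*G^{(2)}$, the covectors $\omega_1$ and $\omega_2$ are positive multiples of $d(\varphi\circ s)$ and $-d(\varphi\circ r)$ for some $\varphi$. Let $g_1^l$ and $g_2^l$ be $b_1^le^{i\lambda\varphi\circ s}$ and $b_2^le^{-i\lambda\varphi\circ r}$, normalized in $H^{t_1}$ and $H^{t_2}$. Then $T(g_1^l,g_2^l,b_3^1)\ge c_l\lambda^{-t_1-t_2}$. For large enough $\lambda=\lambda_l$, this exceeds $l$ and the two sequences concentrate on $\omega_1$ and $\omega_2$. If $T(J_Nu_1(a),J_Nu_2(b),b_3^1)$ converged for all $a,b\in\ell^1$, the limit would be a bounded bilinear form. Its values on the basis vectors show that it is not.
\end{proof}

\begin{rmk}
Part (3) shows that the threshold $0$ in \eqref{eq:C} cannot be lowered at any point of $\ker m_\Gamma\setminus0$. Parts (1) and (2) account for all the terms of \eqref{eq:main}. The case $\rho_i>0$ corresponds to the factorizations with nonzero factors, and the case $\rho_3=0$ to $\tau$. The cases $\rho_1=0$ and $\rho_2=0$, together with part (2), correspond to the two entries in the definition of $\nu_u(0_\gamma)$. We make no claim about the double endpoint excluded in Definition \ref{def:suitable}(ii).
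\end{rmk}

\begin{cor}\label{cor:group}
Let $G$ be a Lie group, and let $d_G$ be the least dimension of a coadjoint orbit in $\mathfrak g^*\setminus0$. Then $H^{t_1}_c(G)*H^{t_2}_c(G)\subset H^t_c(G)$ if and only if $t\le t_1+t_2+d_G/4$.
\end{cor}

\begin{proof}
All compactly supported distributions are admissible, and the minimum of $\kappa$ on $T^*G\setminus0$ is $d_G/4$. Corollary \ref{cor:alg} gives the sufficiency. For the necessity, apply Theorem \ref{thm:sharp}(1) with $\omega_1=\omega_2=\omega_3\in\mathfrak g^*\setminus0$ on an orbit of dimension $d_G$.
\end{proof}

So convolution gains derivatives exactly when $\mathfrak g=[\mathfrak g,\mathfrak g]$. For $SL_N(\RR)$ one has $d_G=2N-2$, and the best inclusion is $L^2_c*L^2_c\subset H_c^{(N-1)/2}$.

\begin{cor}
Assume that $q\ge1$, and let $c$ be the largest codimension of an orbit in $G^{(0)}$. Then $H^t_c(G)$ is stable under convolution if $t>c/2$, and it is not if $0\le t<c/2$.
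\end{cor}

\begin{proof}
We have $\kappa\ge-c/2$. If $t>c/2$, the triple $(t,t,-t)$ is thus suitable for every $\omega$, and Theorem \ref{thm:main}(3) applies. Conversely, take $x$ on an orbit of codimension $c$ and $\zeta\in T^*_xG^{(0)}\setminus0$. Let $\omega=(s^*\zeta,-r^*\zeta,r^*\zeta)$, all three covectors being based at $x$. Then $(1,1,0)\in\Sigma(\omega)$, and $\kappa(\omega_3)=-c/2$ because $s_\Gamma(\omega_3)=0$. If $0\le t<c/2$, Theorem \ref{thm:sharp}(1) gives $u_j\in H^t_c$ with $\sigma_{u_1*u_2}(\omega_3)\le2t-c/2<t$.
\end{proof}

\section{Appendix: The orbits of the cotangent groupoid}

We follow the conventions of \cite{CDW} and \cite[Appendix]{LMV}. For $\delta_j=(\gamma_j,\xi_j)\in\Gamma=T^*G$, the relation $\delta_1\delta_2=\delta_3$ means that $\gamma_1\gamma_2=\gamma_3$ and
\begin{equation}\label{eq:mult}
\xi_3(dm(X_1,X_2))=\xi_1(X_1)+\xi_2(X_2)\quad\text{for all }(X_1,X_2)\in T_{(\gamma_1,\gamma_2)}G^{(2)}.
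\end{equation}
The unit space is the conormal bundle $A^*G$ of $G^{(0)}$. The source and the target are determined by
\begin{equation}\label{eq:sr}
s_\Gamma(\gamma,\xi)=\xi\circ dL_\gamma\ \text{ on }\ker dr,\qquad r_\Gamma(\gamma,\xi)=\xi\circ dR_\gamma\ \text{ on }\ker ds .
\end{equation}
They are linear and surjective on the fibers, with $\ker s_\Gamma=(\ker dr)^\perp$ and $\ker r_\Gamma=(\ker ds)^\perp$. Moreover $\ker m_\Gamma=N^*G^{(2)}$, and the graph $\Lambda$ is a vector bundle over $G^{(2)}$.

\begin{lem}\label{lem:graph}
A nonzero element of $\Lambda$ has at least two nonzero components. The fiber of $\Lambda$ at $(\gamma_1,\gamma_2)$ projects onto each of the three spaces $T^*_{\gamma_j}G$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:mult}, since $m$ and the two projections $G^{(2)}\to G$ are submersions. Given $\delta_1$, there is $\delta_2$ over $\gamma_2$ with $r_\Gamma(\delta_2)=s_\Gamma(\delta_1)$, and symmetrically. Given $\delta_3$, choose $\delta_1$ over $\gamma_1$ with $r_\Gamma(\delta_1)=r_\Gamma(\delta_3)$, and put $\delta_2=\delta_1^{-1}\delta_3$.
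\end{proof}

In any Lie groupoid, the target map makes a source fiber a principal bundle over the corresponding orbit, whose structure group is the isotropy group \cite[Theorem 5.4]{MM}. We apply this to both $G$ and $\Gamma$. In particular $d(\delta)$ is the rank at $\delta$ of $dr_\Gamma$ on $\ker ds_\Gamma$, and also that of $ds_\Gamma$ on $\ker dr_\Gamma$.

\begin{prop}\label{prop:kappa}
Let $\delta\in T^*G$ and $\alpha=s_\Gamma(\delta)\in A^*_xG$. Let $c_x$ be the codimension of the orbit of $x$ in $G^{(0)}$, let $H=G_x^x$, and let $\ell$ be the restriction of $\alpha$ to the Lie algebra of $H$. Then
\[
\kappa(\delta)=\tfrac14\dim(\operatorname{Ad}^*_H\ell)-\tfrac12c_x .
\]
The function $\kappa$ is lower semicontinuous and homogeneous of degree $0$, and $\kappa(\delta_1)=\kappa(\delta_2)=\kappa(\delta_1\delta_2)$ for every composable pair.
\end{prop}

\begin{proof}
We have $\dim H=k-q+c_x$. By \eqref{eq:sr}, a covector $(a,\xi)$ lies in the isotropy group $\Gamma_\alpha^\alpha$ if and only if $a\in H$, $\xi=\alpha\circ dL_a^{-1}$ on $T_aG^x$ and $\xi=\alpha\circ dR_a^{-1}$ on $T_aG_x$. The two subspaces intersect along $T_aH$. So the two conditions are compatible exactly when $a$ lies in the stabilizer $H_\ell$. The solutions $\xi$ then form an affine space of dimension $n-(2k-\dim H)=c_x$. The source fibers of $\Gamma$ have dimension $n$, whence
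\[
d(\delta)=n-\dim H_\ell-c_x=2(q-c_x)+\dim(H/H_\ell).
\]
This gives the formula and the homogeneity. A rank is lower semicontinuous. Finally, the sources and targets of $\delta_1$, $\delta_2$ and $\delta_1\delta_2$ lie on a single orbit.
\end{proof}

\begin{exam}
For $G=X\times X\times Z\rightrightarrows X\times Z$, we find $\kappa=-\frac12\dim Z$. When $X$ is a point, this is the classical loss in the pointwise product. When $Z$ is a point, it reflects the stability of Hilbert--Schmidt kernels under composition.
\end{exam}

\begin{exam}
The function $\kappa$ need not be constant. On the Heisenberg group of dimension $2N+1$, it equals $N/2$ at the covectors that do not annihilate the central direction, and $0$ at the others. On the transformation groupoid of the action of $\RR$ on $\RR$ by dilations, it equals $-1/2$ over the fixed point and $0$ elsewhere.
\end{exam}

\end{document}
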